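\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Floc}{\mathscr{F}_{\mathrm{loc}}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Gc}{\mathcal{G}_c}
\newcommand{\LieGc}{\mathrm{Lie}\,\mathcal{G}_c}

\begin{document}

\title[The off-shell term and the Wess-Zumino condition]
{The off-shell term of the Master Ward Identity and a short proof of the
extended Wess-Zumino condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brunetti, D\"utsch, Fredenhagen and Rejzner proved that the anomaly of the
Master Ward Identity obeys, for every local interaction, an extension of the
Wess-Zumino condition, which says that it is a Lie algebra cocycle. We give a
simpler proof. The term of the identity which vanishes on shell is a first
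order differential operator applied to the S-matrix. These operators belong to
the free theory and represent the Lie algebra of symmetries. The S-matrix
carries their commutation relation over to the space of interactions, where it
becomes the consistency condition. We need no finite transformations, no
antifields and no property of the anomaly beyond its definition.
\end{abstract}

\maketitle

\section{Introduction}

Renormalization need not respect the transformations of a classical field
theory, but the resulting \emph{anomalies} are not arbitrary. Wess and Zumino
\cite{WZ} observed that an anomaly which is the variation of an effective
action inherits an integrability condition from the commutation relations of
the symmetry generators.

In perturbative algebraic quantum field theory (pAQFT), anomalies are defined
by the anomalous Master Ward Identity (AMWI) of Brennecke and D\"utsch
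\cite{BD}. Hollands \cite{H} found a consistency condition for them with the
help of antifields. It was developed within the Batalin-Vilkovisky (BV)
formalism by Fredenhagen and Rejzner \cite{FR} and by Fr\"ob \cite{Fr}, and
Rejzner and Schiavina \cite{RS} recently included boundary terms. For affine
transformations of the field, Brunetti, D\"utsch, Fredenhagen and Rejzner
\cite[Thms.~4.1 and 5.1]{BDFR} obtained a condition without antifields. This
\emph{extended Wess-Zumino condition} holds for all local interactions and
reduces to the original one for quadratic interactions. D\"utsch \cite{D24}
applied it to the non-Abelian gauge current.

Three derivations are given in \cite{BDFR}. The most direct one, in Section~4
there, differentiates the S-matrix in two ways along a product of two curves in
the symmetry group. It applies the AMWI at a transformed interaction, pulls the
anomaly back through the transformation, absorbs it into the interaction with a
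third parameter and applies the AMWI again. An external source is removed by
means of the invariance of the anomaly under affine changes of the interaction.
The second derivation starts from the group cocycle of the unitary AMWI
(UAMWI), which is constructed by integrating the AMWI \cite{UMWI}. The third
starts from Hollands' condition and needs a vanishing theorem for the second
derivative of the BV anomaly.

In the present paper we use instead the \emph{off-shell term} of the AMWI, the
one which contains the free field equation as a factor. Concretely, we write
the AMWI for an infinitesimal symmetry $X$ as
\[
 \mathcal W_XS=D_XS .
\]
Here $\mathcal W_X$ differentiates the S-matrix with respect to the interaction
and contains the anomaly, whereas $D_X$ is an explicit operator in the field
configuration which involves neither interaction nor renormalization. One use
of the chain rule shows that $X\mapsto D_X$ is a representation
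(Section~\ref{sec:D}). Since operators in different variables commute,
\[
 [\mathcal W_Y,\mathcal W_X]S=[D_X,D_Y]S=D_{[X,Y]}S=\mathcal W_{[X,Y]}S ,
\]
and this is the extended Wess-Zumino condition (Theorem~\ref{thm:WZ}). Its
formulation as a cocycle relation is Theorem~\ref{thm:cocycle}.

Commuting two Ward operators is the original idea of \cite{WZ}, and it is
standard in algebraic renormalization \cite{PS}. In pAQFT the argument closest
to ours is that of Hollands, where the nilpotency of a free differential has
the role of our Lemma~\ref{lem:D}. The lemma itself is a version of the
Jordan-Schwinger construction of representations from bilinears in canonically
conjugate operators. The derivations $\mathcal W_X$ occur, up to sign, in
\cite[Sect.~5]{BDFR}, where their commutator is deduced from the group cocycle.
Our contribution is to read this commutator off from the off-shell term.

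\section{The framework}

\subsection{Time ordered products}
The setting and the conventions are those of \cite{BDFR}. We list what will be
used.

Let $M$ be a globally hyperbolic spacetime, and let $\Pc$ be the space of
continuous complex valued polynomials on the configuration space
$C^\infty(M,\mathbb R^n)$. It contains the space $\Floc$ of compactly supported
local polynomial functionals. Multilinear maps are always extended complex
linearly. The basic field is $\Phi(x)[\phi]=\phi(x)$, and $\nabla_u$ denotes
the derivative with respect to $\phi$ in a fixed smooth direction $u$.

The free Lagrangian $L$ has the Euler-Lagrange derivative $K\phi$, where the
Klein-Gordon operator $K$ takes values in densities. The Feynman propagator $E$
maps test densities continuously to smooth functions and satisfies
\begin{equation}\label{eq:E}
 \langle Ef,h\rangle=\langle Eh,f\rangle ,\qquad KEf=if .
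\end{equation}

The time ordered products are symmetric multilinear maps
$T_k:\Floc^{\,k}\to\Pc$ with $T_0=1$ and $T_1=\mathrm{id}$. The S-matrix is the
formal power series
\[
 S(F)=\sum_{k\ge0}\frac{i^k}{k!}\,T_k(F,\dots,F),\qquad F\in\Floc .
\]
All identities involving $F$ are meant order by order in $F$, and a prime
denotes the termwise derivative with respect to $F$. For $G\in\Floc$ one writes
$S(F)\cdot_TG\doteq-i\langle S'(F),G\rangle$.

With an affine functional $\ell=\langle\Phi,f\rangle+c$, where $f$ is a test
density and $c$ a constant, we associate the operator
\[
 m(\ell):\Pc\to\Pc,\qquad m(\ell)G\doteq\ell\,G+\nabla_{Ef}G .
\]
The renormalization conditions \emph{field equation} and \emph{field
independence}, which are axioms of the framework, state that this operator is
time ordered multiplication by $\ell$:
\begin{equation}\label{eq:FE}
 S(F)\cdot_T\ell=m(\ell)\,S(F) .
\end{equation}
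Any two such operators commute, since by \eqref{eq:E}
\begin{equation}\label{eq:commute}
 [m(\ell_1),m(\ell_2)]=\langle Ef_1,f_2\rangle-\langle Ef_2,f_1\rangle=0 .
\end{equation}

\subsection{Anomalous Master Ward Identity}
Let $\Gc$ be the group generated by the compactly supported diffeomorphisms of
$M$ and the compactly supported affine field redefinitions. An element
$X\in\LieGc$ acts on configurations by
\[
 \phi X=\phi a+v^\mu\partial_\mu\phi+p ,
\]
where the matrix valued function $a$, the vector field $v$ and the
$\mathbb R^n$-valued function $p$ are smooth and compactly supported. On
functionals it acts by $\partial_XG[\phi]\doteq\nabla_{\phi X}G[\phi]$, and the
Lie bracket is such that
\begin{equation}\label{eq:bracket}
 [\partial_X,\partial_Y]=\partial_{[X,Y]} .
\end{equation}
We apply these derivations also to $L$ and to $\langle\Phi,q\rangle$, with $q$
any smooth density, after cutting them off outside a neighbourhood of the
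supports of $X$ and $Y$. In particular
\begin{equation}\label{eq:source}
 \partial_X\langle\Phi,q\rangle=\langle\Phi,X^tq\rangle+\langle p,q\rangle ,
 \qquad X^tq\doteq aq-\partial_\mu(v^\mu q),
\end{equation}
is an affine functional.

The \emph{anomaly} $\Delta X$ is, by definition, the formal power series in $F$
with values in $\Floc$ for which the AMWI
\begin{equation}\label{eq:AMWI}
 \Bigl(S(F)\cdot_T\bigl(\partial_X(F+L)-\Delta X(F)\bigr)\Bigr)[\phi]
 =\Bigl(S(F)\cdot_T\partial_X\langle\Phi,q\rangle\Bigr)[\phi]\,\Big|_{q=K\phi}
\end{equation}
holds for all configurations $\phi$. That such a series exists is
\cite[Thm.~7]{BD}; see also \cite[Sect.~4.3]{D19} and, for the present setting,
\cite[Sect.~10]{UMWI}. As in \cite{BDFR}, this definition is our starting
point. None of the further properties of $\Delta X$ established in these
references will be used.

\section{The off-shell term as a representation}\label{sec:D}

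Put $m_X(q)\doteq m(\partial_X\langle\Phi,q\rangle)$, which is linear in $q$.
By \eqref{eq:FE}, the right hand side of \eqref{eq:AMWI} equals
$-iD_XS(F)[\phi]$, where
\begin{equation}\label{eq:D}
 D_XG[\phi]\doteq i\,\bigl(m_X(q)G\bigr)[\phi]\,\Big|_{q=K\phi}
 =i\langle\phi X,K\phi\rangle\,G[\phi]+i\,\nabla_{EX^tK\phi}G[\phi] .
\end{equation}
Since $\phi\mapsto EX^tK\phi$ is continuous and linear, $D_X$ is a linear
operator on $\Pc$.

\begin{lemma}\label{lem:D}
$[D_X,D_Y]=D_{[X,Y]}$ for all $X,Y\in\LieGc$.
\end{lemma}

\begin{proof}
Fix $\phi$ and put $q=K\phi$. The derivative in $D_X$ has the direction
$u=EX^tq$. When it acts on $D_YG[\phi]=i(m_Y(K\phi)G)[\phi]$, the dependence on
$K\phi$ contributes the additional term $i(m_Y(Ku)G)[\phi]$. As $Ku=iX^tq$, we
obtain
\[
 D_XD_YG[\phi]=-\bigl(m_X(q)\,m_Y(q)G\bigr)[\phi]-i\bigl(m_Y(X^tq)G\bigr)[\phi] .
\]
The first term is symmetric in $X$ and $Y$ by \eqref{eq:commute}. In the second
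one, $m_Y(X^tq)=m(\partial_Y\partial_X\langle\Phi,q\rangle)$ by
\eqref{eq:source}. Hence
\[
 [D_X,D_Y]G[\phi]
 =i\bigl(m([\partial_X,\partial_Y]\langle\Phi,q\rangle)G\bigr)[\phi]
 =D_{[X,Y]}G[\phi] .\qedhere
\]
\end{proof}

\section{Consistency relation for the anomaly}

We regard
\[
 W_X(F)\doteq\partial_X(F+L)-\Delta X(F)
\]
as a formal vector field on $\Floc$. It acts on formal power series $N$ with
values in $\Pc$ by $(\mathcal W_XN)(F)\doteq\langle N'(F),W_X(F)\rangle$, which
is a finite sum in each order. The operators $D_Y$ act linearly on the values
of $N$ and do not depend on $F$, so they commute with $\mathcal W_X$.

Multiplied by $i$, the AMWI \eqref{eq:AMWI} reads $\mathcal W_XS=D_XS$.
Therefore $\mathcal W_Y\mathcal W_XS=D_X\mathcal W_YS=D_XD_YS$, and
Lemma~\ref{lem:D} gives
\[
 [\mathcal W_Y,\mathcal W_X]S=[D_X,D_Y]S=D_{[X,Y]}S=\mathcal W_{[X,Y]}S .
\]
The symmetric second derivative $S''$ drops out of the commutator on the left.
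What remains is $S'(F)$ applied to both sides of
\begin{equation}\label{eq:W}
 \langle W_X'(F),W_Y(F)\rangle-\langle W_Y'(F),W_X(F)\rangle=W_{[X,Y]}(F) .
\end{equation}
Now $S'(F)=i\,\mathrm{id}+O(F)$ is injective on formal power series, because it
multiplies the lowest nonvanishing order by $i$. So \eqref{eq:W} holds.

Finally we insert the definition of $W$ and its derivative
$\langle W_X'(F),G\rangle=\partial_XG-\langle(\Delta X)'(F),G\rangle$ into
\eqref{eq:W}. The terms without $\Delta$ cancel by \eqref{eq:bracket}, and the
others yield the statement of \cite[Thm.~4.1]{BDFR}:

\begin{theorem}\label{thm:WZ}
For all $X,Y\in\LieGc$ and all $F\in\Floc$, the anomaly defined by
\eqref{eq:AMWI} fulfils the extended Wess-Zumino condition
\begin{equation}\label{eq:WZ}
\begin{split}
 \Delta([X,Y])(F)
 &=\langle(\Delta Y)'(F),\Delta X(F)\rangle
   -\langle(\Delta X)'(F),\Delta Y(F)\rangle\\
 &\quad+\partial_X\bigl(\Delta Y(F)\bigr)
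   -\langle(\Delta Y)'(F),\partial_X(F+L)\rangle\\
 &\quad-\partial_Y\bigl(\Delta X(F)\bigr)
   +\langle(\Delta X)'(F),\partial_Y(F+L)\rangle .
\end{split}
\end{equation}
\end{theorem}

\section{The consistency relation as a Lie algebra cocycle}

Let $\mathscr R_c$ be the group of compactly supported St\"uckelberg-Petermann
renormalization maps \cite[App.~C]{UMWI}. The elements of its Lie algebra are
formal power series from $\Floc$ to $\Floc$. Their bracket and the action of
$\LieGc$ on them are given by
\begin{align*}
 [z,w](F)&=\langle z'(F),w(F)\rangle-\langle w'(F),z(F)\rangle ,\\
 (\partial_Xz)(F)&=\partial_X\bigl(z(F)\bigr)-\langle z'(F),\partial_X(F+L)\rangle .
\end{align*}
The three lines on the right hand side of \eqref{eq:WZ} are thus
$-[\Delta X,\Delta Y]$, $\partial_X\Delta Y$ and $-\partial_Y\Delta X$,
evaluated at $F$.

For $g\in\Gc$ write $g_*F[\phi]=F[g(\phi)]$ and $g_LF=g_*F+(g_*L-L)$, and let
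$L_q=L-\langle\Phi,q\rangle$. The anomaly map $\zeta:\Gc\to\mathscr R_c$ of the
UAMWI satisfies $\zeta_e=\mathrm{id}$ and
\[
 S(g_{L_q}F)[\phi]=S(\zeta_gF)[\phi]\qquad\text{for }q=K\phi .
\]
Let $g^\lambda$ be a curve with $g^0=e$ and tangent vector $X$ at $\lambda=0$.
There the derivative of $g^\lambda_{L_q}F$ is
$\partial_X(F+L)-\partial_X\langle\Phi,q\rangle$. The derivative of the UAMWI
is therefore \eqref{eq:AMWI} with
$\Delta X=\frac{d}{d\lambda}\big|_{\lambda=0}\zeta_{g^\lambda}$, and
Theorem~\ref{thm:WZ} gives the statement of \cite[Thm.~5.1]{BDFR}:

\begin{theorem}\label{thm:cocycle}
The derivative $\Delta:\LieGc\to\mathrm{Lie}\,\mathscr R_c$ of the anomaly map
of the UAMWI is the anomaly of the AMWI, and it is a Lie algebra cocycle:
\[
 \Delta([X,Y])=-[\Delta X,\Delta Y]+\partial_X\Delta Y-\partial_Y\Delta X ,
 \qquad X,Y\in\LieGc .
\]
\end{theorem}

\begin{remark}
We did not need the group cocycle relation
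$\zeta_{gh}=\zeta_h\,h_L^{-1}\zeta_g\,h_L$, from which this theorem is deduced
in \cite{BDFR}. In our notation that deduction runs as follows. The relation
says that $\theta_g\doteq g_L\zeta_g^{-1}$ is an action of $\Gc$, and its
generators are the $W_X$. Differentiating
$\theta_g\theta_h=\theta_{ghg^{-1}}\theta_g$ at $h=e$ in the direction $Y$
gives $\langle\theta_g'(F),W_Y(F)\rangle=W_{\mathrm{Ad}_gY}(\theta_gF)$. A
further derivative at $g=e$ in the direction $X$ gives \eqref{eq:W}.
\end{remark}

\section{Summary and Outlook}

The AMWI says that the S-matrix intertwines the vector fields $W_X$ with the
linear representation $D_X$ of the free theory. The anomaly
$\Delta X(F)=\partial_X(F+L)-W_X(F)$ is therefore the difference of two actions
of $\LieGc$ on the space of interactions, and this is why it is a cocycle.
Besides the definition of $\Delta$, the proof used only the properties
\eqref{eq:E} of the propagator, the field equation \eqref{eq:FE} and
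$T_1=\mathrm{id}$.

The form of $X$ entered only through \eqref{eq:source}. Hence
Theorem~\ref{thm:WZ} holds, with the same proof, for the anomalies of all
transformations $\phi X=P\phi+p$, where $P$ is a linear differential operator
of any order with compactly supported coefficients, whether or not $X$
generates a flow. For transformations which are not affine, such as the BRST
transformation, \eqref{eq:FE} no longer determines the off-shell term. Our
argument does not cover them, and for their consistency conditions we refer to
the BV formalism \cite{H,FR,Fr}.

\end{document}
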